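\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VG}{\mathcal{V}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fg}{\mathfrak{g}}
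\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ad}{Ad}

\subjclass[2020]{05E16, 20F55, 20G40, 52C35, 60C05}
\keywords{Card shuffling, semisimple orbits, Gessel-Reutenauer bijection, Barr's element, Eulerian idempotents, Varchenko-Gelfand ring}

\title{Semisimple orbits and card shuffling for Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semisimple adjoint orbit of a finite group of Lie type determines a conjugacy class of the Weyl group $W$. In Type $A$ this class is the factorization pattern of a polynomial over $\FF_q$, and it is distributed like the cycle type of a riffle shuffle with $q$ packets. In 1997, Fulman conjectured that a similar statement holds in every type. We give a case-free proof of his conjecture in every very good characteristic, and extend it to twisted groups. The proof rests on a family of generalizations of Barr's shuffle element, and on a Gessel-Reutenauer bijection that is valid for all finite Coxeter groups. As a consequence, we determine when the map from orbits to conjugacy classes lifts to a map into $W$ whose law is Fulman's shuffle. For irreducible $W$, this happens in all large characteristics if and only if $W$ is of coincidental type.
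\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We compare two probability measures on the conjugacy classes of a Weyl group. One comes from shuffling cards, and the other from Lie algebras over finite fields.

Let $(W,S)$ be a finite Coxeter system of rank $r$, with reflection arrangement $\A$ in $V=\R^r$, and write $\Des(w)=\{s\in S:\ell(ws)<\ell(w)\}$. For $T\subset S$, let $\A^T$ be the restriction of $\A$ to the subspace fixed by $S\setminus T$. It has a characteristic polynomial $\chi(\A^T,t)$ and a number of chambers $c^T$. In \cite{FulmanDescent,FulmanOrbits}, Fulman defines the \emph{$q$-shuffle} of $W$ to be the signed measure\footnote{Fulman writes $c^T$ as the product of $[N_W(W_K):W_K]$ and the number of subsets of $S$ conjugate to $K$, where $K=S\setminus T$.}
\begin{equation}\label{eq:H}
H_{W,q}(w):=\frac{1}{q^r}\sum_{T\supset \Des(w)}h_T(q),\qquad\text{where } h_T(q):=\frac{\chi(\A^T,q)}{c^T}.
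\end{equation}
His earlier preprint \cite{FulmanPreprint} uses a different signed measure,
\begin{equation}\label{eq:M}
\sum_{w\in W}M_{W,q}(w)\,w:=\frac1{q^r}\sum_{k=0}^r q^kE_k.
\end{equation}
Here the $E_k\in\R W$ are the \emph{Eulerian idempotents}, obtained by grouping the idempotents of Bergeron, Bergeron, Howlett and Taylor \cite{BBHT} according to dimension.

Now let $\bG$ be a simply connected semisimple group, split over a field $\FF_q$ of characteristic $p$, with Lie algebra $\fg$ and Weyl group $W$. Let $\Orb$ be the set of semisimple orbits of $\bG(\FF_q)$ on $\fg(\FF_q)$. Rational maximal tori of $\bG$ are classified by the conjugacy classes of $W$. Following Lehrer \cite{Lehrer}, attach to $o\in\Orb$ the class $\cl(o)$ of a maximally split maximal torus in the centralizer of an element of $o$. When $p$ is very good for $\bG$, the set $\Orb$ has $q^r$ elements.

\begin{conj}[Fulman \cite{FulmanPreprint,FulmanOrbits}]\label{conj:fulman}
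Suppose that $p$ is very good, and choose $o\in\Orb$ uniformly at random. For every conjugacy class $\K$ of $W$,
\[
\operatorname{Prob}\big(\cl(o)=\K\big)=\sum_{w\in\K}H_{W,q}(w).
\]
\end{conj}

The original form of the conjecture in \cite{FulmanPreprint} has $M_{W,q}$ in place of $H_{W,q}$. Fulman also raised the possibility of refining $\cl$ to a map that takes values in $W$ itself. We prove both forms of the conjecture, and decide when the refinement exists.

\subsection*{The classical case: Type $A$}
For $W=S_n$, the measure $H_{W,q}$ is, up to inverting permutations, the riffle shuffle with $q$ packets studied by Bayer and Diaconis \cite{BayerDiaconis}. A semisimple orbit is determined by its characteristic polynomial, and $\cl$ lists the degrees of the irreducible factors. Diaconis, McGrath and Pitman \cite{DMP} found that these degrees, for a random monic polynomial, have the same law as the cycle lengths of a $q$-shuffle.

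Necklaces explain the coincidence. Gessel and Reutenauer \cite{GR} match words with multisets of primitive necklaces, in such a way that the cycle type of the permutation sorting a word records the lengths of the necklaces. A normal basis then turns primitive necklaces into irreducible polynomials; see Reutenauer \cite[Ch. 7]{Reutenauer}.

\subsection*{Evidence beyond Type $A$}
Reiner \cite{Reiner} found a signed version of the Gessel-Reutenauer bijection. Fulman \cite{FulmanOrbits} proved Conjecture \ref{conj:fulman} in Types $A$ and $B$, and for the identity class in all types; see also \cite{FulmanGenus}. To our knowledge, it has remained open in Types $D$, $E$ and $F$. The parallel conjecture for semisimple classes of the group $\bG(\FF_q)$ involves a different measure, and was proved in \cite{FulmanBrauer} using the Brauer complex.

The closest recent work is topological. Hyde \cite{Hyde} expressed factorization statistics of polynomials through the cohomology of configuration spaces of $\R^3$. Petersen and Tosteson \cite{PT} explained his formula with the Grothendieck-Lefschetz trace formula, and generalized it to all Weyl groups. We compare our results with theirs below.

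\subsection*{Methods}
Our starting point is Brauner's treatment of the Eulerian representations \cite{Brauner}. She generalizes Barr's shuffle element to the sum of all rays of $\A$ in the Tits algebra. Its eigenvalue at a flat $X$ counts the rays in $X$. When $W$ is \emph{coincidental}, meaning of Type $A$, $B$, $H_3$ or $I_2(m)$, this count depends only on $\dim(X)$, and the eigenspaces are the graded pieces $\VG^k$ of the associated graded Varchenko-Gelfand ring. For other $W$ she uses a second Barr-like element and a grading of $\VG$ by flats.

We replace the set of rays by any finite $W$-set $\Omega$ with parabolic stabilizers, which we call an \emph{alphabet}. An \emph{ordering} $f$ assigns to each letter, equivariantly, a face with the same stabilizer. The sum of these faces is a Barr-like element, and its eigenvalues count fixed letters. If $\Omega$ is a split Cartan subalgebra over $\FF_q$, the eigenvalue at $X$ is $q^{\dim(X)}$, whether or not $W$ is coincidental.

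We then match the individual terms of this element with semisimple orbits. Lexicographic comparison of words is replaced by an iterated Tits product. This product is a geometric relative of the sequences of parabolic subgroups that B\'edard \cite{Bedard} and Lusztig \cite{Lusztig} use to parametrize minimal coset representatives.

\subsection*{Results for finite Coxeter groups}
To include twisted groups, we fix a diagram automorphism $\sigma$ of $W$. A \emph{class} will mean an orbit of $W$ acting by conjugation on the coset $\sigma W$. In Section \ref{sec:necklaces} we define \emph{necklaces} over an alphabet, and give each necklace a class.

\begin{theorem}[Theorem \ref{thm:bijection}]
Let $f$ be an ordering of an alphabet $\Omega$. Let $P_f$ be the set of pairs $(a,w)\in\Omega\times W$ such that $f(a)$ is a face of the fundamental chamber whose type contains $\Des(w)$. There is an explicit bijection from $P_f$ to the necklaces over $\Omega$, under which the necklace of $(a,w)$ has the class of $\sigma w$.
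\end{theorem}

For $W=S_n$ and $\sigma=1$, this specializes to the Gessel-Reutenauer correspondence.

\subsection*{Results for Weyl groups}
We now allow $\bG$ to have any $\FF_q$-structure, with associated diagram automorphism $\sigma$. Then $\cl(o)$ is a class in $\sigma W$.

\begin{theorem}[Theorem \ref{thm:main}]
Suppose that $p$ is very good. For every class $\K$, the following numbers are equal:
\begin{enumerate}
\item the number of $o\in\Orb$ with $\cl(o)=\K$;
\item the number of $(a,w)\in P_f$ with $\sigma w\in\K$, for any ordering $f$ of a split Cartan subalgebra over $\FF_q$;
\item $q^r\sum_{\sigma w\in\K}H_{W,q}(w)$;
\item $q^r\sum_{\sigma w\in\K}M_{W,q}(w)$;
\item $\frac{|\K|}{|W|}\sum_{k=0}^r q^{r-k}\tr(g\mid\VG^k)$, where $g\in\K$.
\end{enumerate}
In particular, Conjecture \ref{conj:fulman} is true.
\end{theorem}

The hypothesis on $p$ cannot be weakened. For split $\bG$, the equality of (1) and (3) fails whenever $p$ is not very good (Proposition \ref{prop:sharp}).

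For $\sigma=1$, the equality of (1) and (5) is essentially the theorem of Petersen and Tosteson, once $\VG$ is identified with a cohomology ring as in Moseley \cite{Moseley}. We do not use their theorem. Combined with Proposition \ref{prop:trace}, it offers a second route to the split case, though not to the bijection.

Call $L:\Orb\to W$ a \emph{lift} if $\sigma L(o)\in\cl(o)$ for all $o$. A lift is \emph{exact} if it carries the uniform measure to $H_{W,q}$.

\begin{theorem}[Theorem \ref{thm:lift}]
Suppose that $p$ is very good. Every ordering $f$ gives a lift $L_f$, and $H_{W,q}$ is the average of the laws of the $L_f$. An exact lift exists if and only if every $h_T(q)$ is an integer, in which case some $L_f$ is exact. For irreducible $W$, this holds for all sufficiently large $p$ if and only if $W$ is coincidental.
\end{theorem}

\subsection*{Outline}
Sections \ref{sec:arrangements} and \ref{sec:lie} collect what we need about reflection arrangements and semisimple orbits. Section \ref{sec:necklaces} constructs the bijection for an arbitrary finite Coxeter group. Section \ref{sec:weyl} applies it to Weyl groups, and Section \ref{sec:future} lists some remaining questions.

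\section{Reflection arrangements}\label{sec:arrangements}
This section fixes notation, which mostly follows \cite{Brauner}. Proofs of the standard facts can be found in \cite{AM}.

\subsection{Faces and flats}
A \emph{flat} is an intersection of hyperplanes of $\A$. For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$. Let $\A^X$ be the restriction of $\A$ to $X$, and let $c^X$ be its number of chambers. The pointwise stabilizer $W_X$ is a \emph{parabolic subgroup}. Its fixed space is $X$, and it acts simply transitively on the chambers of $\A_X$. By M\"obius inversion, the characteristic polynomials of the restrictions are determined by
\begin{equation}\label{eq:mobius}
\sum_{Z\subset X}\chi(\A^Z,t)=t^{\dim(X)}\qquad\text{for all flats }X.
\end{equation}

Let $\F$ be the set of closed faces of $\A$, let $\ch\subset\F$ be the set of chambers, and let $C_0$ be the fundamental chamber. The \emph{support} $\fs(F)$ of a face is its linear span, and the stabilizer of $F$ in $W$ is $W_{\fs(F)}$. Each $W$-orbit in $\F$ contains exactly one face $F$ of $C_0$. The faces in that orbit have \emph{type} $T=\{s\in S:sF\neq F\}$, and the stabilizer of $F$ is generated by $S\setminus T$.

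Throughout, $\sigma$ is a linear automorphism of $V$ of finite order that normalizes $W$ and satisfies $\sigma C_0=C_0$. The group $\widetilde W=\langle W,\sigma\rangle$ is finite and permutes $\A$. The reader interested only in Conjecture \ref{conj:fulman} may take $\sigma=1$.

\subsection{The Tits product and descents}
A face is determined by its sign $+$, $-$ or $0$ with respect to each hyperplane. The \emph{Tits product} $F\cdot F'$ takes the sign of $F$ where that sign is nonzero, and the sign of $F'$ elsewhere. It is associative and $\widetilde W$-equivariant, and $F\subset F\cdot F'$.

The partial products of an infinite sequence of faces increase, so they stabilize at a face $F_0\cdot F_1\cdot F_2\cdots$. A hyperplane contains this face exactly when it contains every $F_i$. Hence an element of $W$ that fixes the product fixes each $F_i$. The converse holds by equivariance, so
\begin{equation}\label{eq:stab}
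\operatorname{Stab}_W(F_0\cdot F_1\cdot F_2\cdots)=\bigcap_{i\geq0}\operatorname{Stab}_W(F_i).
\end{equation}

For a chamber $C$, we have $F\cdot C=C_0$ exactly when $F\subset C_0$ and $C$ lies in the same chamber of $\A_{\fs(F)}$ as $C_0$. The walls of that chamber are the hyperplanes of the $s\in S\setminus\type(F)$. The hyperplane of $s$ separates $C_0$ from $w^{-1}C_0$ exactly when $s\in\Des(w)$. Therefore
\begin{equation}\label{eq:descent}
F\cdot w^{-1}C_0=C_0\quad\Longleftrightarrow\quad F\subset C_0\ \text{ and }\ \Des(w)\subset\type(F).
\end{equation}

The \emph{Tits algebra} $\R\F$ acts on $\R\ch$ by left multiplication. For a $W$-invariant element $u\in\R\F^W$, define $\varphi(u)\in\R W$ by letting its coefficient $\varphi(u)_w$ be the coefficient of $C_0$ in $u\cdot w^{-1}C_0$. By \eqref{eq:descent}, $\varphi$ sends the sum of the faces of type $T$ to the sum of the $w$ with $\Des(w)\subset T$. This is Bidigare's map \cite{Bidigare} onto Solomon's descent algebra.

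\subsection{Shuffles and Eulerian idempotents}\label{sec:shuffles}
For $u=\sum_F u_FF$ and a flat $X$, set
\[
u^X:=\sum_{F\subset X}u_FF,\qquad \lambda_X(u):=\sum_{F\subset X}u_F.
\]
Bidigare, Hanlon and Rockmore \cite{BHR} showed that the $\lambda_X(u)$ are the eigenvalues of $u$ on $\R\ch$. Both of Fulman's measures come from elements with $\lambda_X(u)=q^{\dim(X)}$; such elements are called \emph{characteristic} in \cite{ABM}. The first is
\[
\tilde H_q:=\sum_{F\in\F}\frac{\chi(\A^{\fs(F)},q)}{c^{\fs(F)}}\,F.
\]
It satisfies $\varphi(\tilde H_q)_w=q^rH_{W,q}(w)$ by \eqref{eq:H}, and $\lambda_X(\tilde H_q)=q^{\dim(X)}$ by \eqref{eq:mobius}.

For the second, let $\fe_X\in\R\F$ be Saliola's flat idempotents for the uniform section, and put $\tilde M_q:=\sum_Xq^{\dim(X)}\fe_X$. The Eulerian idempotent $E_k$ is the image under $\varphi$ of $\sum_{\dim(X)=k}\fe_X$, so $\varphi(\tilde M_q)_w=q^rM_{W,q}(w)$. We need only the following property \cite{Saliola}, recalled in \cite[Sec. 2]{Brauner}. If $\fu_X$ is the sum of the faces with support $X$, then
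\begin{equation}\label{eq:eigensection}
(\tilde M_q)^X\cdot\fu_X=q^{\dim(X)}\,\fu_X.
\end{equation}
Summing coefficients gives $\lambda_X(\tilde M_q)=q^{\dim(X)}$.

\subsection{The Varchenko-Gelfand ring}
Choose a positive side for each $H\in\A$, and let $x_H:\ch\to\{0,1\}$ be its indicator function. These functions generate the ring of all real functions on $\ch$. Filter this ring by degree in the $x_H$, and let $\VG=\bigoplus_{k=0}^r\VG^k$ be the associated graded ring \cite{VG}. The group $\widetilde W$ preserves the filtration, and so acts on $\VG$. If $e_1\leq\dots\leq e_r$ are the exponents of $W$, then
\begin{equation}\label{eq:hilb}
\sum_k\dim(\VG^k)\,t^{r-k}=\prod_i(t+e_i).
\end{equation}

\begin{theorem}[{Brauner \cite[Sec. 5]{Brauner}}]\label{thm:grading}
Let $\VG_X$ be the span of the products in $\VG$ of generators $x_{H_1},\dots,x_{H_k}$ with $H_1\cap\dots\cap H_k=X$. Then $\VG=\bigoplus_X\VG_X$, and $\VG_X\subset\VG^{r-\dim(X)}$.
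\end{theorem}

\section{Semisimple orbits of Lie algebras}\label{sec:lie}
Here we translate the map $\cl$ into the language of Section \ref{sec:arrangements}. This material is standard; see \cite{Lehrer,SS,Steinberg}.

\subsection{Tori and Frobenius maps}
Let $\bG$ be a simply connected semisimple group over $\overline{\FF}_q$ with an $\FF_q$-structure. Write $\Fr$ for the Frobenius map on $\bG$ and on $\fg$. Fix a $\Fr$-stable maximal torus $\bT$ in a $\Fr$-stable Borel subgroup. Let $R$ be the root system and $\Lambda$ the cocharacter lattice, which has the simple coroots as a basis. Put
\[
V=\Lambda\otimes\R,\qquad \ft=\operatorname{Lie}(\bT)=\Lambda\otimes\overline{\FF}_q.
\]
The Frobenius map acts on $\Lambda$ as $q\sigma$, with $\sigma$ as in Section \ref{sec:arrangements}. It acts on $\ft$ as $\sigma\pi$, where $\pi(\lambda\otimes b)=\lambda\otimes b^q$. Note that $\pi$ commutes with $\widetilde W$. The group $\bG$ is \emph{split} if $\sigma=1$.

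If $h\bT h^{-1}$ is $\Fr$-stable, then $h^{-1}\Fr(h)$ represents an element $v\in W$. The class of $v\sigma\in\sigma W$ depends only on the $\bG^{\Fr}$-conjugacy class of this torus, and determines it.

Let $\Orb$ be the set of $\bG^{\Fr}$-orbits of semisimple elements of $\fg^{\Fr}$. For $z\in o\in\Orb$, choose a $\Fr$-stable maximal torus $\bT'$ inside a $\Fr$-stable Borel subgroup $\bB'$ of the reductive group $C_{\bG}(z)^\circ$. We define $\cl(o)$ to be the class of $\bT'$. By the Lang-Steinberg theorem, it does not depend on these choices.

\subsection{Centralizers in good characteristic}
The prime $p$ is \emph{good} if $\Z R/\Z R'$ has no $p$-torsion for every closed subsystem $R'\subset R$. This excludes $p=2$ outside Type $A$, $p=3$ in the exceptional types, and $p=5$ in Type $E_8$ \cite[I.4]{SS}. A good prime is \emph{very good} if it does not divide the determinant of the Cartan matrix. The extra condition affects only factors of Type $A_{n-1}$, where it says that $p\nmid n$.

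For $x\in\ft$, let $W_x$ be its stabilizer in $W$, and let $R_x=\{\alpha\in R:d\alpha(x)=0\}$. Every semisimple $\bG$-orbit in $\fg$ meets $\ft$ in a single $W$-orbit.

\begin{theorem}[{Steinberg \cite[3.7, 3.14]{Steinberg}}]\label{thm:steinberg}
Suppose that $p$ is good and $x\in\ft$. Then $C_{\bG}(x)$ is a connected reductive group with root system $R_x$, and $W_x$ is generated by the reflections in the roots of $R_x$.
\end{theorem}

\begin{lemma}\label{lem:dictionary}
Suppose that $p$ is good.
\begin{enumerate}
\item For $x\in\ft$, there is a flat $X$ with $W_x=W_X$, and $\A_X$ is the arrangement of $R_x$.
\item The map $o\mapsto(\Ad(\bG)o)\cap\ft$ is a bijection from $\Orb$ to the set of $W$-orbits of those $x\in\ft$ that satisfy $g\pi(x)=x$ for some $g\in\sigma W$.
\item For $o\in\Orb$, there are $g\in\cl(o)$ and $x$ in the corresponding $W$-orbit such that $g\pi(x)=x$ and $g$ fixes a chamber of $\A_X$, where $W_x=W_X$.
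\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $X\subset V$ be the common kernel of the roots in $R_x$. A root $\beta$ vanishing on $X$ lies in the rational span of $R_x$. Since $R_x$ is closed and $p$ is good, $m\beta\in\Z R_x$ for some $m$ prime to $p$. Hence $d\beta(x)=0$. Thus $\A_X$ is the arrangement of $R_x$, and Theorem \ref{thm:steinberg} gives $W_x=W_X$.

(2) Centralizers of semisimple elements are connected. By the Lang-Steinberg theorem, the rational points of a $\Fr$-stable semisimple $\bG$-orbit therefore form exactly one $\bG^{\Fr}$-orbit. The $\bG$-orbit of $x\in\ft$ is $\Fr$-stable if and only if $\sigma\pi(x)\in Wx$.

(3) Take $z$, $\bT'=h\bT h^{-1}$ and $\bB'$ as in the definition of $\cl(o)$. Let $\dot v=h^{-1}\Fr(h)$ represent $v\in W$, and put $g=v\sigma$. The element $z$ lies in the Lie algebra of one maximal torus of its centralizer, and so, by conjugacy, in that of $\bT'$. Thus $x=\Ad(h^{-1})z$ lies in $\ft$, and $\Fr(z)=z$ becomes $g\pi(x)=x$. The Borel subgroup $h^{-1}\bB'h$ of $C_{\bG}(x)$ contains $\bT$ and is stable under $b\mapsto\dot v\Fr(b)\dot v^{-1}$. So $g$ preserves a positive system of $R_x$, and hence a chamber of $\A_X$.
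\end{proof}

\section{Necklaces for finite Coxeter groups}\label{sec:necklaces}
In this section $W$ is any finite Coxeter group, not necessarily crystallographic.

\subsection{Barr-like elements from alphabets}
We begin by enlarging the supply of Barr-like elements.

\begin{definition}
An \emph{alphabet} is a finite $\widetilde W$-set $\Omega$ such that the stabilizer in $W$ of each letter $a\in\Omega$ is a parabolic subgroup $W_{X(a)}$. An \emph{ordering} of $\Omega$ is a $W$-equivariant map $f:\Omega\to\F$ with $\fs(f(a))=X(a)$ for all $a$. Its \emph{Barr-like element} is
\[
\tilde\s_f:=\sum_{a\in\Omega}f(a)\in\R\F^W.
\]
The alphabet has \emph{parameter} $q$ if $W_X$ fixes exactly $q^{\dim(X)}$ letters for every flat $X$.
\end{definition}

We do not ask that $f$ commute with $\sigma$. To specify an ordering, take one letter $a$ from each $W$-orbit and choose $f(a)$ freely among the $c^{X(a)}$ faces with support $X(a)$. Every choice extends equivariantly, because $a$ and $f(a)$ have the same stabilizer. Define
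\[
P_f:=\{(a,w)\in\Omega\times W: f(a)\subset C_0\text{ and }\Des(w)\subset\type(f(a))\}.
\]
By \eqref{eq:descent}, this set indexes the terms of the Barr-like element in the group algebra:
\begin{equation}\label{eq:terms}
\varphi(\tilde\s_f)=\sum_{(a,w)\in P_f}w.
\end{equation}
Each $W$-orbit of letters contains exactly one $a$ with $f(a)\subset C_0$. The $w$ paired with it are the minimal coset representatives for $W/W_{X(a)}$. Hence $|P_f|=|\Omega|$.

When $\Omega$ is the set of rays of $\A$ and $f$ is the inclusion, \eqref{eq:terms} is Brauner's generalization of Barr's element.

\begin{prop}\label{prop:average}
If $\Omega$ has parameter $q$, then $\lambda_X(\tilde\s_f)=q^{\dim(X)}$ for every ordering $f$. Moreover, the average of $\tilde\s_f$ over all orderings is $\tilde H_q$.
\end{prop}
\begin{proof}
The conditions $f(a)\subset X$, $X(a)\subset X$ and $W_X\subset W_{X(a)}$ are equivalent. This proves the first claim. Comparing with \eqref{eq:mobius}, it also shows that exactly $\chi(\A^X,q)$ letters have $X(a)=X$. For a uniformly random ordering and a fixed letter $a$, the face $f(a)$ is uniform among the $c^{X(a)}$ faces with support $X(a)$. So a face with support $X$ has expected coefficient $\chi(\A^X,q)/c^X$ in $\tilde\s_f$.
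\end{proof}

\subsection{Cyclic words and their classes}\label{sec:cyclic}
We next define the objects on the other side of the bijection.

\begin{definition}
A \emph{rotation} of a sequence $x=(a_i)_{i\in\Z}$ of letters is an element $g\in\sigma W$ such that $ga_{i+1}=a_i$ for all $i$. A sequence that has a rotation is a \emph{cyclic word}. The group $W$ acts letterwise on cyclic words, and its orbits are \emph{necklaces}.
\end{definition}

Let $g$ be a rotation of $x$. Then $a_i=g^{-i}a_0$, so $x$ is periodic. The rotations of $x$ form the coset $gW_x$, where $W_x$ is the subgroup of $W$ fixing every $a_i$. Given an ordering $f$, put
\[
F_i:=g^{-i}f(a_0),\qquad f(x):=F_0\cdot F_1\cdot F_2\cdots.
\]

\begin{lemma}\label{lem:face}
The face $f(x)$ does not depend on $g$. The map $x\mapsto f(x)$ is $W$-equivariant, and the stabilizer of $f(x)$ in $W$ is $W_x$. For every rotation $g$ of $x$,
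\begin{equation}\label{eq:recursion}
f(x)=f(a_0)\cdot g^{-1}f(x).
\end{equation}
\end{lemma}
\begin{proof}
The element $\sigma^ig^{-i}$ lies in $W$ and sends $a_0$ to $\sigma^ia_i$. Hence $F_i=\sigma^{-i}f(\sigma^ia_i)$, which depends only on $x$. For $v\in W$, the word $vx$ has the rotation $vgv^{-1}$, and so has the faces $vF_i$. This gives equivariance.

The face $F_i$ and the letter $a_i$ both have stabilizer $g^{-i}W_{X(a_0)}g^i$. By \eqref{eq:stab} and periodicity, $f(x)$ has stabilizer $W_x$. Finally, $g^{-1}f(x)=F_1\cdot F_2\cdots$, which gives \eqref{eq:recursion}.
\end{proof}

Thus $W_x=W_X$ for the flat $X=\fs(f(x))$. This flat is the fixed space of $W_x$, so it is independent of $f$. A rotation permutes the letters occurring in $x$. It therefore normalizes $W_x$, and permutes the chambers of $\A_X$. Since $W_x$ is simply transitive on these chambers, each chamber $D$ of $\A_X$ is fixed by exactly one rotation $g_D$. We have $g_{vD}=vg_Dv^{-1}$ for $v\in W_x$, so all the $g_D$ lie in one class. This class is unchanged when $x$ is moved by $W$, and we call it the \emph{class of the necklace} $Wx$.

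\begin{example}[Type $A$]
Let $W=S_n$ and $\sigma=1$, and let $\Omega=\{1,\dots,m\}^n$. View a letter $a$ as a point of $\R^n$ modulo the diagonal, and let $f(a)$ be the smallest face containing it. A cyclic word is an array with $n$ infinite periodic rows, whose multiset of rows is stable under the shift. A necklace in our sense is therefore a multiset of classical primitive necklaces of total length $n$.

The face $f(x)$ compares the rows lexicographically. A chamber $D$ of $\A_X$ breaks the ties between equal rows, and $g_D$ is the rotation that respects this choice. It has one cycle for each primitive necklace, of the same length.
\end{example}

\subsection{The bijection}
The next lemma replaces a condition on all the letters of a cyclic word by a condition on one letter.

\begin{lemma}\label{lem:key}
Let $g$ be a rotation of $x=(a_i)$, and let $X=\fs(f(x))$. Let $C$ be a chamber of $\A$, and let $D$ be the chamber of $\A_X$ containing it. Then
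\[
f(a_0)\cdot g^{-1}C=C\quad\Longleftrightarrow\quad f(x)\subset C\ \text{ and }\ g=g_D.
\]
\end{lemma}
\begin{proof}
Suppose that $C=F_0\cdot g^{-1}C$. Substituting this equation into itself gives
\[
C=F_0\cdot F_1\cdots F_{m-1}\cdot g^{-m}C\qquad\text{for all }m\geq1.
\]
For large $m$ the right side is $f(x)\cdot g^{-m}C$, so $f(x)\subset C$. Every hyperplane of $\A_X$ contains $F_0$. On such a hyperplane, $C=F_0\cdot g^{-1}C$ has the same sign as $g^{-1}C$. Thus $g^{-1}D=D$, that is, $g=g_D$.

Conversely, suppose that $f(x)\subset C$ and $gD=D$. Then $C=f(x)\cdot C$, and \eqref{eq:recursion} gives
\[
F_0\cdot g^{-1}C=F_0\cdot g^{-1}f(x)\cdot g^{-1}C=f(x)\cdot g^{-1}C.
\]
On hyperplanes outside $\A_X$, the right side has the sign of $f(x)$, which is that of $C$. On hyperplanes in $\A_X$ it has the sign of $g^{-1}C\subset D$, which is again that of $C$.
\end{proof}

\begin{theorem}\label{thm:bijection}
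Let $f$ be an ordering of an alphabet $\Omega$. For $(a,w)\in P_f$, define the cyclic word $x(a,w):=\big((\sigma w)^{-i}a\big)_{i\in\Z}$.
\begin{enumerate}
\item The map $(a,w)\mapsto Wx(a,w)$ is a bijection from $P_f$ to the necklaces over $\Omega$. In particular, there are $|\Omega|$ necklaces.
\item The class of $Wx(a,w)$ is the class of $\sigma w$.
\item The stabilizer of $x(a,w)$ is generated by the largest subset of $S\setminus\type(f(a))$ that is stable under conjugation by $\sigma w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a cyclic word $x$ \emph{sorted} if $f(x)\subset C_0$. Each $W$-orbit of faces has exactly one member in $C_0$, and $x$ and $f(x)$ have the same stabilizer. So each necklace contains exactly one sorted word.

Arbitrary pairs $(a,w)\in\Omega\times W$ correspond bijectively to pairs $(x,g)$ of a cyclic word and one of its rotations, by $a=a_0$ and $g=\sigma w$. We have $g^{-1}C_0=w^{-1}C_0$. By \eqref{eq:descent}, the pair $(a,w)$ therefore lies in $P_f$ exactly when $f(a_0)\cdot g^{-1}C_0=C_0$. By Lemma \ref{lem:key}, this says that $x$ is sorted and $g=g_D$, where $D\supset C_0$. Thus every sorted word comes from exactly one element of $P_f$, and every element of $P_f$ gives a sorted word. This proves (1) and (2).

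For (3), write $x=x(a,w)$ and $T=\type(f(a))$. Since $f(a)\subset f(x)\subset C_0$, the group $W_x$ is generated by a subset $I\subset S\setminus T$. The hyperplanes of $I$ are the walls of $D$, so $gIg^{-1}=I$. If $J\subset S\setminus T$ and $gJg^{-1}=J$, then $J$ fixes every $g^{-i}a$. Hence $J\subset W_x\cap S=I$.
\end{proof}

Taking $\Omega=\F$ and $f$ the identity gives the direct analogue of the Gessel-Reutenauer theorem.

\begin{cor}
For $T\subset S$ and a class $\K$, the elements $w$ with $\Des(w)\subset T$ and $\sigma w\in\K$ are in bijection with the necklaces over $\F$ of class $\K$ in which $a_0$ has type $T$.
\end{cor}

\subsection{Connections to the Eulerian representations}
Theorem \ref{thm:bijection} shows that the total weight of $\varphi(\tilde\s_f)$ on a class does not depend on $f$. The grading of $\VG$ by flats lets us compute this weight. For $\sigma=1$, the formula below is a character-level form of results in \cite{Brauner,RSW}; see also \cite{BHS}. The idea of letting faces act on the Varchenko-Gelfand filtration appears in Denham \cite{Denham}.

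\begin{prop}\label{prop:trace}
For $u\in\R\F^W$, a class $\K$ and $g\in\K$,
\[
\sum_{\sigma w\in\K}\varphi(u)_w=\frac{|\K|}{|W|}\sum_{X:\,gX=X}\lambda_X(u)\tr(g\mid\VG_X).
\]
\end{prop}
\begin{proof}
We compute the trace of $C\mapsto u\cdot g^{-1}C$ on $\R\ch$ in two ways. Since $u$ is $W$-invariant, the diagonal entry at $vC_0$ is the coefficient of $C_0$ in $u\cdot(v^{-1}gv)^{-1}C_0$. This is $\varphi(u)_w$, where $\sigma w=v^{-1}gv$. Summing over $v\in W$ gives $|W|/|\K|$ times the left side.

Now transpose, so that a face $F$ acts on a function $\psi$ on $\ch$ by $(F^*\psi)(C)=\psi(F\cdot C)$. The map $F^*$ is a ring homomorphism. It fixes $x_H$ if $F\subset H$, and sends $x_H$ to a constant otherwise. Hence $F^*$ preserves the filtration, and acts on $\VG_X$ by $1$ if $F\subset X$ and by $0$ otherwise. So $u^*$ acts on $\VG_X$ by the scalar $\lambda_X(u)$. The transpose of our operator is $gu^*$, and $g\VG_X=\VG_{gX}$. By Theorem \ref{thm:grading}, its trace is the sum on the right side.
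\end{proof}

\section{Card shuffling for Weyl groups}\label{sec:weyl}
We return to the setting of Section \ref{sec:lie}.

\subsection{The Cartan subalgebra as an alphabet}
Let $\Omega_q:=\Lambda\otimes\FF_q\subset\ft$. This is a split Cartan subalgebra of the split form of $\fg$, and we use it even when $\bG$ is twisted. Counts of its points by stabilizer are well known; compare \cite{FulmanGenus,Sommers}.

\begin{prop}\label{prop:cartan}
If $p$ is good, then $\Omega_q$ is an alphabet, and there is a class-preserving bijection between $\Orb$ and the necklaces over $\Omega_q$. If $p$ is very good, then $\Omega_q$ has parameter $q$.
\end{prop}
\begin{proof}
Lemma \ref{lem:dictionary} (1) shows that $\Omega_q$ is an alphabet. Let $N=|\widetilde W|$. Choose a normal basis $(\theta_i)_{i\in\Z/N}$ of $\FF_{q^N}$ over $\FF_q$, indexed so that $\theta_i^q=\theta_{i-1}$. The map
\[
(a_i)\longmapsto x=\sum_{i\in\Z/N}\theta_ia_i
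\]
is a $\widetilde W$-equivariant bijection from $N$-periodic sequences in $\Omega_q$ to $\Lambda\otimes\FF_{q^N}$. We have $\pi(x)=\sum_i\theta_ia_{i+1}$. So for $g\in\sigma W$, the equation $g\pi(x)=x$ says exactly that $g$ is a rotation of $(a_i)$.

Every cyclic word is $N$-periodic. Every solution $x\in\ft$ of $g\pi(x)=x$ is fixed by $(g\pi)^N=\pi^N$, and so lies in $\Lambda\otimes\FF_{q^N}$. Lemma \ref{lem:dictionary} (2) now identifies $\Orb$ with the set of necklaces. The point $x$ and the sequence $(a_i)$ have the same stabilizer. Hence the element $g\in\cl(o)$ of Lemma \ref{lem:dictionary} (3) is one of the rotations $g_D$, and classes are preserved.

To find the parameter, we may assume that $W_X$ is generated by $J\subset S$. A simple reflection acts by $a\mapsto a-d\alpha(a)\alpha^\vee$, and $\alpha^\vee\neq0$ in $\Omega_q$. So the letters fixed by $W_X$ form the common kernel of the $d\alpha$ for the simple roots $\alpha$ of $J$. These forms are linearly independent when the Cartan matrix is invertible modulo $p$. The kernel then has dimension $r-|J|=\dim(X)$.
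\end{proof}

\subsection{Main results}
We can now prove Conjecture \ref{conj:fulman} and its twisted analogue.

\begin{theorem}\label{thm:main}
Let $\bG$ be a simply connected semisimple group defined over $\FF_q$, and suppose that $p$ is very good. Then $|\Orb|=q^r$, and for every class $\K\subset\sigma W$ the following numbers are equal:
\begin{enumerate}
\item\label{m1} the number of $o\in\Orb$ with $\cl(o)=\K$;
\item\label{m2} the number of $(a,w)\in P_f$ with $\sigma w\in\K$, for any ordering $f$ of $\Omega_q$;
\item\label{m3} $q^r\sum_{\sigma w\in\K}H_{W,q}(w)$;
\item\label{m4} $q^r\sum_{\sigma w\in\K}M_{W,q}(w)$;
\item\label{m5} $\frac{|\K|}{|W|}\sum_{k=0}^rq^{r-k}\tr(g\mid\VG^k)$, where $g\in\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
\noindent
\begin{itemize}
\item \eqref{m1} equals \eqref{m2}: compose the bijections of Theorem \ref{thm:bijection} and Proposition \ref{prop:cartan}. This also gives $|\Orb|=|\Omega_q|=q^r$.
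\item \eqref{m2} equals \eqref{m3}: by \eqref{eq:terms}, the number in \eqref{m2} is $\sum_{\sigma w\in\K}\varphi(\tilde\s_f)_w$. We have just seen that it is independent of $f$, so it equals its average over all orderings. By Proposition \ref{prop:average}, that average is $\sum_{\sigma w\in\K}\varphi(\tilde H_q)_w$.
\item \eqref{m3} and \eqref{m4} both equal \eqref{m5}: apply Proposition \ref{prop:trace} to $\tilde H_q$ and $\tilde M_q$. Both have $\lambda_X=q^{\dim(X)}$ by Section \ref{sec:shuffles}, and $\VG^k$ is the sum of the $\VG_X$ with $\dim(X)=r-k$. \qedhere
\end{itemize}
\end{proof}

The bijection retains more than the class. By Theorems \ref{thm:steinberg} and \ref{thm:bijection} (3), the pair $(a,w)$ also gives the Dynkin diagram of the centralizer of the corresponding orbit.

For the twisted groups ${}^2A_r$, ${}^2D_{2m+1}$ and ${}^2E_6$, one has $\sigma=-w_0$, where $w_0$ is the longest element. Then $\sigma W=-W$, and Theorem \ref{thm:main} yields a form of Ennola duality.

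\begin{cor}
Suppose that $p$ is very good and $\sigma=-w_0$. For a conjugacy class $\K$ of $W$, the probability that $\cl(o)=-\K$ is obtained by substituting $-q$ for $q$ in the polynomial in $q^{-1}$ that gives the probability of $\K$ for the split form.
\end{cor}
\begin{proof}
The map $-1$ sends $x_H$ to $1-x_H$, so it acts on $\VG^k$ by $(-1)^k$. Apply Theorem \ref{thm:main} \eqref{m5}.
\end{proof}

\begin{example}
Consider $SU_3$ with $q=2$. The function $4H_{W,2}$ takes the values $2$, $\frac12$ and $0$ on permutations with $0$, $1$ and $2$ descents. The class of $\sigma w$ is determined by the cycle type of $w_0w$. So the theorem predicts three orbits in the class of $\sigma$, one for which $w_0w$ is a $3$-cycle, and none in the class of $-1$. Indeed, the four orbits have characteristic polynomials $t^3$, $t^3+t$, $t^3+1$ and $t^3+t+1$, and exactly the first three are centralized by a maximally split torus.
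\end{example}

\subsection{Lifting from classes to elements}
Fix the normal basis used in Proposition \ref{prop:cartan}. For an ordering $f$ of $\Omega_q$, define $L_f:\Orb\to W$ by $L_f(o)=w$, where $(a,w)\in P_f$ corresponds to $o$.

\begin{theorem}\label{thm:lift}
Suppose that $p$ is very good.
\begin{enumerate}
\item Each $L_f$ is a lift. If $f$ and $o$ are independent and uniform, then $L_f(o)$ has law $H_{W,q}$.
\item An exact lift exists if and only if $h_T(q)\in\Z$ for all $T\subset S$. In that case some $L_f$ is exact.
\item Let $W$ be irreducible. If $W$ is coincidental, then an exact lift exists whenever $p>r+1$. Otherwise there are infinitely many primes $q$ for which none exists.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The map $L_f$ is a lift by Theorem \ref{thm:bijection} (2). Its fiber over $w$ has $\varphi(\tilde\s_f)_w$ elements by \eqref{eq:terms}. Now apply Proposition \ref{prop:average}.

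(2) If an exact lift exists, then its fiber sizes $\sum_{T\supset\Des(w)}h_T(q)$ are integers. Every subset of $S$ is a descent set, so each $h_T(q)$ is an integer by inclusion-exclusion.

Conversely, suppose that the $h_T(q)$ are integers. They are nonnegative, since $\chi(\A^X,q)$ counts the letters with stabilizer $W_X$. Let $\Omega'$ be the $W$-set consisting of $h_T(q)$ copies of the orbit of faces of type $T$, for each $T$. It also has $\chi(\A^X,q)$ elements with stabilizer $W_X$, for every $X$. Hence $\Omega_q\cong\Omega'$ as $W$-sets. Composing such an isomorphism with the natural map $\Omega'\to\F$ gives an ordering $f$ with $\tilde\s_f=\tilde H_q$, and $L_f$ is exact.

(3) The coincidental Weyl groups are $A_r$, $B_r=C_r$ and $G_2$. Let $k=|T|$. In Type $A_r$,
\[
h_T(q)=\frac1q\binom{q}{k+1}=\frac1{k+1}\binom{q-1}{k}.
\]
Its denominator divides both $q$ and $k+1$, so it is an integer when $p>r+1$. In Type $B_r$ we have $h_T(q)=\binom{(q-1)/2}{k}$, with $q$ odd. In Type $G_2$ the values are $1$, $(q-1)/2$ and $(q-1)(q-5)/12$, with $q$ prime to $6$. All of these are integers.

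For each remaining type we exhibit a subset $T$ and a prime $q_0\nmid c^T$ with $h_T(q_0)\notin\Z$. In Type $D_r$ with $r\geq4$, use a face whose support is the flat where the first $r-2$ coordinates agree. In coordinates $(x,y,z)$ on this flat, the restriction is
\begin{equation}\label{eq:seven}
x=0,\qquad x=\pm y,\qquad x=\pm z,\qquad y=\pm z,
\end{equation}
with characteristic polynomial $(t-1)(t-3)^2$. In the exceptional types take $|T|=r-1$. The restriction of $\A$ to a hyperplane has characteristic polynomial $(t-e_1)\cdots(t-e_{r-1})$ by \cite{OST}. Since $c^T=|\chi(\A^T,-1)|$, we obtain the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$W$ & roots of $\chi(\A^T,t)$ & $q_0$ & $h_T(q_0)$\\ \hline\hline
$D_r$ & $1,3,3$ & $5$ & $1/2$\\ \hline
$F_4$ & $1,5,7$ & $11$ & $5/2$\\ \hline
$E_6$ & $1,4,5,7,8$ & $11$ & $7/6$\\ \hline
$E_7$ & $1,5,7,9,11,13$ & $17$ & $16/7$\\ \hline
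$E_8$ & $1,7,11,13,17,19,23$ & $29$ & $11/2$\\ \hline
\end{tabular}
\end{center}
Whether $h_T(q)$ is an integer depends only on $q$ modulo $c^T$. By Dirichlet's theorem, infinitely many primes are congruent to $q_0$ modulo $c^T$.
\end{proof}

The measure $M_{W,q}$ has the same class sums as $H_{W,q}$. It cannot replace $H_{W,q}$ in Theorem \ref{thm:lift} (1), because it can take negative values.

\begin{example}[Type $D_4$]
Let $q=3$. Applying \eqref{eq:eigensection} in dimensions at most two shows that $\tilde M_3$ has coefficient $1$ on the origin and on each ray. It has coefficient $\frac13$ on each two-dimensional face whose support contains exactly three one-dimensional flats.

Let $X$ be the hyperplane carrying the arrangement \eqref{eq:seven}, which has $32$ chambers. Let $F$ be the face $|y|\leq x\leq z$, and let $m$ be its coefficient in $\tilde M_3$. For a face $F'\subset F$, count the chambers $C$ of $\A^X$ with $F'\cdot C=F$. There is one for the origin, and there are six for each of the three rays of $F$. There are sixteen for each of its three walls, all of which have coefficient $\frac13$. The coefficient of $F$ in \eqref{eq:eigensection} is therefore
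\[
1+3\cdot6+3\cdot\tfrac{16}{3}+32m=27,
\]
so $m=-\frac14$. The chambers of $\A$ have coefficient $\chi(\A,3)/|W|=0$ in $\tilde M_3$, by \eqref{eq:mobius} and $W$-invariance. Hence $M_{W,3}(w)=-\frac1{324}$ whenever $\Des(w)=\type(F)$.
\end{example}

\subsection{Other characteristics}
Finally, we show that the hypothesis on $p$ is needed.

\begin{prop}\label{prop:sharp}
If $\bG$ is split and $p$ is not very good, then the number of $o\in\Orb$ with $\cl(o)=\{1\}$ is strictly greater than $q^rH_{W,q}(1)$.
\end{prop}
\begin{proof}
An orbit has trivial class exactly when it meets $\ft^{\Fr}=\Omega_q$, and it then meets $\Omega_q$ in one $W$-orbit. By Burnside's lemma, the number of such orbits is $|W|^{-1}\sum_w|\Omega_q^w|$. On the other hand, Proposition \ref{prop:trace}, equation \eqref{eq:hilb} and the Shephard-Todd formula \cite{Solomon} give
\[
q^rH_{W,q}(1)=\frac1{|W|}\prod_{i=1}^r(q+e_i)=\frac1{|W|}\sum_{w\in W}q^{\dim(V^w)}.
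\]
Reduction modulo $p$ cannot raise the rank of $1-w$, so $|\Omega_q^w|\geq q^{\dim(V^w)}$. It remains to find one strict inequality, and we may assume that $R$ is irreducible. It suffices to find $w$ for which $\det(1-w)$ is a nonzero multiple of $p$.

For a Coxeter element $w$ of a subsystem of rank $r$, the number $\det(1-w)$ is the determinant of the Cartan matrix of that subsystem. If $p$ divides this determinant for $R$, use $R$ itself. The remaining cases are as follows. For $p=2$, take $w=-1$ in Types $G_2$, $F_4$ and $E_8$, and use $A_5\times A_1\subset E_6$. For $p=3$, use $A_2\subset G_2$, $A_2\times A_2\subset F_4$, $A_5\times A_2\subset E_7$ and $A_8\subset E_8$. For $p=5$, use $A_4\times A_4\subset E_8$.
\end{proof}

\section{Future Directions}\label{sec:future}
\subsection{Bad characteristic}
When $p$ is good but not very good, Theorem \ref{thm:bijection} and Proposition \ref{prop:cartan} still describe the law of $\cl$ by the shuffle $q^{-r}\varphi(\tilde\s_f)$. When $p$ is bad, the stabilizers in $\Omega_q$ need not be parabolic, and our method does not apply.

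\begin{question}
Is there a shuffling model for the law of $\cl$ in bad characteristic?
\end{question}

\subsection{Distinguished orderings}
The lift $L_f$ depends on a normal basis and on an ordering. In Type $B$, an ordering can be obtained from a total order on $\FF_q$ that is reversed by negation.

\begin{question}
Is there an equally economical way to specify an ordering of $\Omega_q$ in every type? Can orderings be chosen so that the Barr-like elements for different values of $q$ commute?
\end{question}

\end{document}
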